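\documentclass[number]{elsarticle}
\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand\PG{\mathrm{PG}}
\newcommand\GF{\mathrm{GF}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\Tr{\mathrm{Tr}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\begin{frontmatter}

\title{An algebraic approach to Mathon maximal arcs of degree 8}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2010 De Clerck, De Winter and Maes determined the number of isomorphism classes of proper Mathon maximal arcs of degree $8$ in $\PG(2,2^p)$, for every odd prime $p\neq 7$. We give a short, self-contained proof of their formula. It rests on a normal form in which such an arc is described by an additive group of order $8$ and one field element, and from which all isomorphisms can be read off by comparing coefficients.
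\end{abstract}
\end{frontmatter}

\section{Introduction}\label{intro}

A \emph{maximal arc of degree $d$}, or \emph{$d$-arc}, in a projective plane of order $q$ is a non-empty proper set of points that has either $0$ or $d$ points on each line. It is \emph{non-trivial} if $1<d<q$, and then $d$ must divide $q$. For odd $q$ the Desarguesian plane $\PG(2,q)$ has no non-trivial maximal arcs, by a theorem of Ball, Blokhuis and Mazzocca \cite{BBM}. For even $q$ every divisor of $q$ occurs as a degree, as was shown by Denniston \cite{Den}. His examples belong to a larger family found by Mathon \cite{Mat}, which we now recall.

Throughout, $q$ is a power of $2$ and $\Tr$ is the trace from $\GF(q)$ to $\GF(2)$. For $A\subseteq\GF(q)$ we write $A^*=A\setminus\{0\}$. If $\alpha,\beta\in\GF(q)$ and $\lambda\in\GF(q)^*$, then
\[
F_{\alpha,\beta,\lambda}:\quad \alpha x^2+xy+\beta y^2+\lambda z^2=0
\]
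is a non-degenerate conic with nucleus $F_0=(0,0,1)$. It misses the line $z=0$ if and only if $\Tr(\alpha\beta)=1$. Let $\F$ consist of the conics that satisfy this trace condition. A set $\C\subseteq\F$ is \emph{closed} if any two distinct members $F_{\alpha,\beta,\lambda}$ and $F_{\alpha',\beta',\lambda'}$ have $\lambda\neq\lambda'$, and $\C$ also contains the conic with parameters
\[
\frac{\alpha\lambda+\alpha'\lambda'}{\lambda+\lambda'},\qquad
\frac{\beta\lambda+\beta'\lambda'}{\lambda+\lambda'},\qquad
\lambda+\lambda'.
\]
In other words, a subset of $\F$ is closed when it has the form
\begin{equation}\label{closed}
\C=\{F_{\alpha(\lambda),\beta(\lambda),\lambda}:\lambda\in A^*\},
\end{equation}
where $A$ is an additive subgroup of $\GF(q)$ and the maps $\lambda\mapsto\lambda\alpha(\lambda)$ and $\lambda\mapsto\lambda\beta(\lambda)$, extended by $0\mapsto0$, are additive on $A$.

\begin{theorem}[\cite{Mat}]\label{mathon}
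If $\C\subseteq\F$ is closed, then $F_0$ and the points of the conics in $\C$ form a maximal arc of degree $|\C|+1$ in $\PG(2,q)$.
\end{theorem}

Two arcs are \emph{isomorphic} if a collineation maps one onto the other, and a \emph{Mathon arc} is an arc isomorphic to one from Theorem \ref{mathon}. It is of \emph{Denniston type} if in (\ref{closed}) one can take $\alpha$ constant and $\beta=1$. Otherwise it is a \emph{proper} Mathon arc.

Hamilton \cite{Ham} studied Mathon $8$-arcs and their geometric structure, and Hamilton and Mathon \cite{HM2} gave bounds on the number of isomorphism classes of Mathon arcs of large degree. De Clerck, De Winter and Maes \cite{DDM} found the exact number of classes of proper Mathon $8$-arcs for $q=2^p$, with $p\neq7$ an odd prime. Their formula can be written as
\[
\frac{(q-2)(q-4)(q-8)}{1344\,p}.
\]
They dealt with $p=7$ in \cite{Singer}. The proof in \cite{DDM} builds the $8$-arcs from their subarcs of degree $4$. It needs a synthetic form of Theorem \ref{mathon}, based on \cite{AGK}, and the groups of the Denniston arcs, found in \cite{HP}. With these tools it enumerates the Denniston $4$-arcs, determines the group of a proper Mathon $8$-arc, and counts the extensions of a given $4$-arc.

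The proof given here needs none of these steps. In Section \ref{alg} we show that a Mathon $8$-arc is described by a pair $(A,c)$, with $A$ an additive group of order $8$ and $c\in\GF(q)$. For every $q\geq32$ the pair is unique up to scaling and field automorphisms. In Section \ref{count} we count the pairs, and in Section \ref{small} we illustrate the result in $\PG(2,32)$. Besides basic properties of finite fields, we use only the fact that two non-degenerate conics with five common points have proportional equations.

Several ingredients come from earlier work. Mathon \cite{Mat} constructed closed sets from polynomials with exponents $2^i-1$, and Fiedler, Leung and Xiang \cite{FLX1,FLX2} showed that every closed set can be written in this way, with the degree bound used below. The quadratic form $\Tr(u\lambda+c\lambda^3)$ and its bilinear form are used in \cite{FLX2} to bound the degree of proper Mathon arcs. That a Mathon arc contains no conics other than the defining ones is due to Hamilton and Mathon \cite{HM1}, who also characterized the closed sets of Denniston type. Linear trace conditions for arcs with a prescribed additive group appear in \cite{Flocks}. We prove everything that we need from these sources.

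\section{An algebraic approach}\label{alg}

Fix $\delta\in\GF(q)$ with $\Tr(\delta)=1$, and put $Q(x,y)=\delta x^2+xy+y^2$. Call a pair $(A,c)$ \emph{admissible} if $A$ is an additive subgroup of order $8$ of $\GF(q)$, $c\in\GF(q)$, and
\[
\lambda\mapsto\Tr(c\lambda^3)\quad\text{is additive on }A.
\]
For such a pair let $\K(A,c)$ be the union of $\{F_0\}$ and the seven conics
\begin{equation}\label{normal}
Q(x,y)+c\lambda^3x^2+\lambda z^2=0,\qquad\lambda\in A^*.
\end{equation}
These conics are allowed to meet the line $z=0$.

Up to a projectivity, $\K(A,c)$ does not depend on $\delta$. Indeed, every element of trace $1$ has the form $\delta+t+t^2$, and it takes the place of $\delta$ when we substitute $y+tx$ for $y$. In particular the $8$-arcs of Denniston type are, up to isomorphism, the sets $\K(A,0)$.

\begin{lemma}\label{form}
Up to isomorphism, the Mathon $8$-arcs of $\PG(2,q)$ are exactly the sets $\K(A,c)$ with $(A,c)$ admissible.
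\end{lemma}

\begin{proof}
If $(A,c)$ is admissible, there is a $u\in\GF(q)$ with $\Tr(c\lambda^3)=\Tr(u\lambda)$ for all $\lambda\in A$. Substituting $z+\sqrt{u}\,x$ for $z$ turns the conics (\ref{normal}) into the conics $F_{\delta+u\lambda+c\lambda^3,\,1,\,\lambda}$. These satisfy the trace condition, and they form a closed set because $\delta\lambda+u\lambda^2+c\lambda^4$ is additive. So $\K(A,c)$ is a Mathon $8$-arc.

Conversely, take a closed set (\ref{closed}) with $|A|=8$. The additive maps from $A$ to $\GF(q)$ form a vector space of dimension $3$ over $\GF(q)$. The maps $\lambda,\lambda^2,\lambda^4$ are a basis, since a non-zero polynomial of degree at most $4$ cannot vanish on $A$. Hence
\[
\alpha(\lambda)=a_0+a_1\lambda+a_2\lambda^3,\qquad
\beta(\lambda)=b_0+b_1\lambda+b_2\lambda^3
\]
for some $a_i,b_i\in\GF(q)$, and the conics are
\begin{equation}\label{general}
a_0x^2+xy+b_0y^2+\lambda^3\bigl(\sqrt{a_2}\,x+\sqrt{b_2}\,y\bigr)^2
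+\lambda\bigl(z+\sqrt{a_1}\,x+\sqrt{b_1}\,y\bigr)^2=0.
\end{equation}
A linear substitution of determinant $1$ in $x$ and $y$ preserves the shape of (\ref{general}). It fixes the line $z=0$, so it also preserves the trace condition. We can choose it so that $\sqrt{a_2}\,x+\sqrt{b_2}\,y$ becomes a multiple of $x$, and may therefore assume that $b_2=0$.

Put $c=a_2b_0$. Then $\Tr(\alpha(\lambda)\beta(\lambda))=\Tr(a_0b_0)+f(\lambda)$, where
\[
f(\lambda)=\Tr(c\lambda^3)+\Tr\bigl((a_0b_1+a_1b_0)\lambda+a_1b_1\lambda^2+a_2b_1\lambda^4\bigr).
\]
By the trace condition $f$ is constant on $A^*$. Identify $A$ with $\GF(2)^3$. The second term of $f$ is additive and $\lambda^3=\lambda\cdot\lambda^2$, so $f$ is a polynomial of degree at most $2$ in the three coordinates. Each of its monomials omits a coordinate, and hence $\sum_{\lambda\in A}f(\lambda)=0$. As $f(0)=0$ and $|A^*|$ is odd, $f$ vanishes on $A$. It follows that $(A,c)$ is admissible and that $\Tr(a_0b_0)=1$; in particular $b_0\neq0$.

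Now take $z+\sqrt{a_1}\,x+\sqrt{b_1}\,y$ as the new coordinate $z$, and then substitute $(\sqrt{b_0}\,x,\ y/\sqrt{b_0})$ for $(x,y)$. Equation (\ref{general}) becomes
\[
a_0b_0x^2+xy+y^2+c\lambda^3x^2+\lambda z^2=0,
\]
which is (\ref{normal}) for the choice $\delta=a_0b_0$.
\end{proof}

To decide when two of these arcs are isomorphic, consider the group
\[
G=\{\lambda\mapsto s\lambda^\sigma: s\in\GF(q)^*,\ \sigma\in\Aut(\GF(q))\}.
\]
Since $\Tr\bigl(s^{-3}c^\sigma(s\lambda^\sigma)^3\bigr)=\Tr(c\lambda^3)$, it acts on the admissible pairs by
\[
(A,c)\mapsto(sA^\sigma,\,s^{-3}c^\sigma).
\]

\begin{lemma}\label{isom}
Let $q\geq32$. The arcs $\K(A,c)$ and $\K(A',c')$ are isomorphic if and only if the pairs $(A,c)$ and $(A',c')$ lie in the same orbit of $G$. In particular, $\K(A,c)$ is a proper Mathon arc if and only if $c\neq0$.
\end{lemma}

\begin{proof}
Applying $\sigma$ to all coordinates maps $\K(A,c)$ onto the arc $\K(A^\sigma,c^\sigma)$ formed with $\delta^\sigma$, and a projectivity restores $\delta$. Substituting $\sqrt{s}\,z$ for $z$ turns the equations of $\K(A,c)$ into those of $\K(sA,s^{-3}c)$. So pairs in one orbit give isomorphic arcs.

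Every collineation is a field automorphism followed by a projectivity. For the converse we may thus assume that $\K(A,c)$ is mapped onto $\K(A',c')$ by a projectivity $(x,y,z)\mapsto(X,Y,Z)$, where $X,Y,Z$ are linear forms in $x,y,z$. The image of a conic (\ref{normal}) has $q+1>1+7\cdot4$ points. It therefore shares five points with one of the seven conics of $\K(A',c')$, and so equals that conic. Consequently the nucleus $F_0$ is fixed, which means that $X$ and $Y$ do not involve $z$. Moreover, for each $\lambda\in A^*$ there are $\lambda'\in A'\setminus\{0\}$ and $\rho\neq0$ such that
\begin{equation}\label{compare}
Q(X,Y)+c'\lambda'^3X^2+\lambda'Z^2=\rho\,\bigl(Q(x,y)+c\lambda^3x^2+\lambda z^2\bigr).
\end{equation}

The square of a linear form has no term in $xy$. Hence $\rho$ is the coefficient of $xy$ in $Q(X,Y)$, and does not depend on $\lambda$. The coefficients of $z^2$ then show that $\lambda'=s\lambda$ for a constant $s\neq0$, so $A'=sA$. Both sides of (\ref{compare}) are now polynomials in $\lambda$ of degree at most $3$, and they agree for seven values of $\lambda$. Their coefficients are therefore equal, and in particular
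\[
Q(X,Y)=\rho\,Q(x,y),\qquad c's^3X^2=\rho\,c\,x^2.
\]
If $c=0$, the second identity gives $c'=0$. If $c\neq0$, it gives $X=ax$ for some $a$. Write $Y=bx+dy$. The coefficients of $xy$ and $y^2$ in the first identity yield $ad=\rho=d^2$. Thus $a^2=\rho$, and the second identity becomes $c's^3=c$. In both cases $(A',c')=(sA,s^{-3}c)$.

The last assertion follows because $G$ preserves the condition $c=0$.
\end{proof}

\begin{remark}
The normal form displays two geometric properties established in \cite{DDM}. The elation $(x,y,z)\mapsto(x,x+y,z)$ stabilizes each of the conics (\ref{normal}). Furthermore, the sum of two of the equations (\ref{normal}) involves only $x^2$ and $z^2$. So the repeated lines of the pencils spanned by two conics of the arc, its \emph{lines at infinity}, all pass through $(0,1,0)$.
\end{remark}

\section{Mathon $8$-arcs}\label{count}

It remains to count the admissible pairs and their orbits.

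\begin{lemma}\label{pairs}
For each additive subgroup $A$ of order $8$ of $\GF(q)$ there are exactly $q/8$ elements $c$, including $0$, such that $(A,c)$ is admissible.
\end{lemma}

\begin{proof}
The map
\[
B(\lambda,\mu)=(\lambda+\mu)^3+\lambda^3+\mu^3=\lambda^2\mu+\lambda\mu^2=\lambda\mu(\lambda+\mu)
\]
is symmetric and biadditive, and $B(\lambda,\lambda)=0$. Let $e_1,e_2,e_3$ be a basis of $A$ over $\GF(2)$. The pair $(A,c)$ is admissible if and only if $\Tr(cB(\lambda,\mu))=0$ for all $\lambda,\mu\in A$, that is, if and only if
\begin{equation}\label{three}
\Tr(cB(e_1,e_2))=\Tr(cB(e_1,e_3))=\Tr(cB(e_2,e_3))=0.
\end{equation}
The non-empty sums of $B(e_1,e_2)$, $B(e_1,e_3)$ and $B(e_2,e_3)$ are
\[
B(e_i,e_j),\qquad B(e_i,e_j+e_k),\qquad B(e_1+e_2,e_1+e_3),
\]
with $\{i,j,k\}=\{1,2,3\}$. None of them is zero, since in each case the two arguments are distinct and non-zero. As the trace form is non-degenerate, (\ref{three}) consists of three independent $\GF(2)$-linear conditions on $c$.
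\end{proof}

\begin{theorem}[\cite{DDM}]\label{main}
Let $p=2h+1\neq7$ be a prime and let $q=2^p$. Up to isomorphism, $\PG(2,q)$ contains exactly
\[
\frac{(q-2)(q-4)(q-8)}{1344\,p}=\frac{N}{14}\,(2^{2h-2}-1)\bigl((6h+3)N-1\bigr)
\]
proper Mathon arcs of degree $8$, where $N=\dfrac{2^{2h}-1}{3(2h+1)}$.
\end{theorem}

\begin{proof}
The two expressions are equal because
\[
N=\frac{q-2}{6p},\qquad 2^{2h-2}-1=\frac{q-8}{8},\qquad (6h+3)N-1=\frac{q-4}{2}.
\]
The field $\GF(q)$ has $(q-1)(q-2)(q-4)/168$ additive subgroups of order $8$, where $168=|\GL(3,2)|$. By Lemma \ref{pairs} the number of admissible pairs with $c\neq0$ is
\begin{equation}\label{total}
\frac{(q-1)(q-2)(q-4)}{168}\Bigl(\frac q8-1\Bigr).
\end{equation}
For $p=3$ there are no such pairs, so by Lemma \ref{form} there are no proper Mathon $8$-arcs, as claimed. Let $p\geq5$. By Lemmas \ref{form} and \ref{isom} we have to count the orbits of $G$ on these pairs.

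Suppose that $\lambda\mapsto s\lambda^\sigma$ fixes two distinct non-zero elements. Then $\sigma$ fixes their quotient, which lies outside $\GF(2)$ and so generates $\GF(q)$, as $p$ is prime. Hence $\sigma=1$ and $s=1$. The stabilizer in $G$ of a pair $(A,c)$ therefore acts faithfully on $A$, and its order divides both $168=2^3\cdot3\cdot7$ and $|G|=p(2^p-1)$. These two numbers are coprime: $p\neq2,3,7$, and the odd number $2^p-1$ is divisible by $3$ only if $2\mid p$, and by $7$ only if $3\mid p$. So every orbit has length $p(q-1)$, and dividing (\ref{total}) by this length gives the result.
\end{proof}

\begin{remark}
The same lemmas settle the case $p=7$ of \cite{Singer}. Cubing permutes $\GF(2^7)^*$, so the scalars $s$ permute the non-zero values of $c$ regularly. By (\ref{total}) there are $126\cdot124\cdot120/1344=1395$ admissible pairs $(A,1)$, and the isomorphism classes of proper Mathon $8$-arcs correspond to their orbits under $\Aut(\GF(2^7))$. By the normal basis theorem and the factorization
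\[
T^7+1=(T+1)(T^3+T+1)(T^3+T^2+1),
\]
this group leaves exactly two subgroups $A$ of order $8$ invariant. For each of them it is transitive on $A^*$. Thus $\Tr(\lambda^3)$ is constant on $A^*$, and it is zero by the parity argument in the proof of Lemma \ref{form}. Both pairs $(A,1)$ are therefore admissible, and there are $2+1393/7=201$ classes. The two invariant subgroups give the two Singer $8$-arcs of \cite{Singer}.
\end{remark}

\section{Maximal arcs in $\PG(2,32)$}\label{small}

For $q=32$ the group $G$ has order $155$ and, by the proof of Theorem \ref{main}, permutes the $155$ additive subgroups of order $8$ regularly. We may thus fix $A$. The three classes of proper Mathon $8$-arcs then correspond to the three non-zero solutions of (\ref{three}).

Let $w\in\GF(32)$ satisfy $w^5=w^2+1$, so that $w^{18}+w=1$, and take $A=\langle1,w,w^9\rangle$. We have $B(1,w)=w^{19}$, $B(1,w^9)=w^{25}$ and $B(w,w^9)=1$. The non-zero elements of trace $0$ are the conjugates of $w$, $w^7$ and $w^{15}$, so the non-zero solutions of (\ref{three}) are $c=w^4$, $w^{14}$ and $w^8$.

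The three arcs that Mathon \cite{Mat} found by computer have the conics
\[
x^2+xy+(w^k+w^l\lambda+w^m\lambda^3)y^2+\lambda z^2=0,\qquad\lambda\in A^*,
\]
with $(k,l,m)=(12,15,4)$, $(5,25,14)$ and $(6,19,8)$. After $x$ and $y$ are interchanged, the proof of Lemma \ref{form} gives $c=w^m$. Up to isomorphism these arcs are therefore $\K(A,w^4)$, $\K(A,w^{14})$ and $\K(A,w^8)$, one from each class.

\end{document}
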